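\documentclass{article}

\usepackage{hyperref}
\usepackage{amsmath,amssymb}

\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title{Aspects of the Dirac field in the BTZ black hole:\\ no superradiance and sharp decay\\ for general boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the non-extremal rotating BTZ black hole absorbs a Dirac field completely, without superradiance, for every mass $m$ and every axisymmetric reflecting boundary condition. Then we determine the sharp rate of absorption for the whole one-parameter family of local conditions. For the standard conditions the decay is exponential, and we give the optimal exponent. For all the others it is only logarithmic: for data with $s$ angular derivatives the optimal bound is asymptotic to $(c_*/\ln t)^{s/p}$, where $p=(1-2|m|l)/(1+2|m|l)$, $l$ is the AdS radius and $c_*$ is explicit. Finally we prove that in the extremal black hole the spectrum is purely absolutely continuous, a case left open by Belgiorno et al.
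\end{abstract}

\section{Introduction}

A rotating black hole can amplify a bosonic wave, while a classical spin-$1/2$ wave in the Kerr metric is not amplified \cite{unruh}. In an asymptotically anti-de Sitter (AdS) spacetime the behaviour of a field depends also on the boundary condition at infinity. The BTZ black hole \cite{btz} is a natural place to study this dependence, because its field equations can be solved exactly. For the scalar field there is no superradiance with Dirichlet conditions \cite{ortiz}, but some Robin conditions produce superradiant and growing modes \cite{dfh,dss}. The scalar Robin spectrum is studied further in \cite{wy,long}.

For the Dirac field, Ort\'{i}z and Bret\'{o}n \cite{ob} found no superradiance when the field vanishes at infinity, for masses with $|ml|\geq1/2$, and they asked what happens with other boundary conditions. Belgiorno, Cacciatori, Dalla Piazza and Piattella \cite{bcdp} had proved that the Hamiltonian has absolutely continuous spectrum in the non-extremal case. This gives no rate of decay, and they left the extremal case open. For the standard conditions the quasinormal frequencies \cite{bss} and the boundary correlator \cite{il} are known. In four dimensions, scalar fields in Kerr-AdS decay logarithmically and no faster \cite{hs1,hs2}, and a logarithmic lower bound is known for Dirac fields in Schwarzschild-AdS \cite{ir}. In those spacetimes the cause is the stable trapping of light rays.

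Here we answer the question of \cite{ob} and go on to find how fast the field is absorbed. The absence of amplification follows from the positivity of the Dirac current, as in Kerr. Our main results are the two decay laws (\ref{explaw}) and (\ref{loglaw}), each with matching upper and lower bounds. To our knowledge they are new. The same geometry gives exponential decay for the standard boundary conditions and logarithmic decay for all the other local ones, with a power of the logarithm that depends on the mass. The slow decay comes from modes bound to the boundary. States of this kind are known in the absence of a horizon, in graphene \cite{ab} and in AdS \cite{lt,dp}. We compute the rate at which they leak into the black hole and prove that nothing decays more slowly.

Section 2 describes the boundary conditions and shows that none of them gives superradiance. Section 3 contains the decay laws, section 4 treats the extremal black hole, and section 5 collects our conclusions. The exact solution is derived in appendix A, and the properties of the gamma function that we use are listed in appendix B.

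\section{No superradiance for general boundary conditions}

In this section the black hole is non-extremal. We prove that, for every mass and every self-adjoint boundary condition that commutes with rotations, there are no growing or stationary ingoing modes, the reflection amplitude has modulus one, and the whole initial charge crosses the future horizon.

We set $l=1$ and choose the orientation so that the angular momentum $J=2r_+r_-$ is non-negative. The metric is
\begin{equation}
ds^2=-N^2dt^2+\frac{dr^2}{N^2}+r^2(d\phi-\Omega\,dt)^2,
\end{equation}
with $N^2=(r^2-r_+^2)(r^2-r_-^2)/r^2$ and $\Omega=r_+r_-/r^2$. We write
\begin{equation}
a=r_+-r_-,\quad b=r_++r_-,\quad \Omega_H=\frac{r_-}{r_+},\quad \kappa=\frac{ab}{r_+},\quad x=\int_r^\infty\frac{dr}{N^2}.
\end{equation}
Infinity is at $x=0$ and the horizon is at $x=\infty$.

Consider the equation $(\gamma^\mu\nabla_\mu-m)\Psi=0$ with any real $m$, and put $\Psi=(2\pi Nr)^{-1/2}\sum_ke^{ik\phi}\psi_k(t,x)$. Here $k$ runs over the integers or the half-odd integers, according to the spin structure. Each $\psi_k=(u,w)^T$ satisfies $i\partial_t\psi_k=H_k\psi_k$ in $L^2((0,\infty),dx)^2$, where\footnote{This is the reduced Hamiltonian of \cite{bcdp}, section 3, with its components $g_1,g_2$ replaced by $u=(g_1+g_2)/\sqrt2$ and $w=(g_2-g_1)/\sqrt2$.}
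\begin{equation}\label{H}
H_k=\begin{pmatrix}k\Omega_+&-\partial_x+V\\ \partial_x+V&k\Omega_-\end{pmatrix},\qquad
\Omega_\pm=\Omega\pm\frac Nr,\qquad V=N\Big(m+\frac\Omega2\Big).
\end{equation}
The charge is $\sum_k\|\psi_k\|^2$. We drop the index $k$ when it is fixed. The current towards the horizon is $j=2\im(\bar uw)$, and
\begin{equation}\label{cons}
\partial_t|\psi|^2+\partial_xj=0,\qquad |j|\leq|\psi|^2.
\end{equation}
In particular, signals travel in $x$ with speed at most one.

Near $x=0$ the functions $\Omega_\pm$ are bounded and $V=m/x+O(x)$. The boundary values are
\begin{equation}
u_0=\lim_{x\to0}x^{m}u,\qquad w_0=\lim_{x\to0}x^{-m}w.
\end{equation}
The horizon is a limit point end, and $x=0$ is a limit circle end exactly when $|m|<1/2$ \cite{bcdp}. In that range both limits exist and $j(0)=2\im(\bar u_0w_0)$. The self-adjoint realizations of $H_k$ are therefore given by \cite{weidmann}
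\begin{equation}\label{bc}
w_0+\lambda u_0=0,\qquad \lambda\in\mathbb R\cup\{\infty\},
\end{equation}
where $\lambda=\infty$ means $u_0=0$. The values $0$ and $\infty$ are the two conditions of MIT bag type. We call them \emph{standard}, and we call all other values \emph{mixed}.

For $|m|\geq1/2$ the realization is unique. The solution that is square integrable at $x=0$ has $u_0=0$ if $m\geq1/2$ and $w_0=0$ if $m\leq-1/2$. We count these cases as standard, with $\lambda=\infty$ and $\lambda=0$ respectively. They include the situation of \cite{ob}. In this section $\lambda$ may depend on $k$.

We need two solutions of $H_k\psi=\omega\psi$. The first, $\Phi(x,\omega)$, obeys the boundary condition. We normalize it by $u_0=1$ if $\lambda$ is finite and by $w_0=-1$ if $\lambda=\infty$. It is entire in $\omega$ and real for real $\omega$. The second is the ingoing solution
\begin{equation}\label{jost}
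f(x,\omega)=e^{i\tilde\omega x}\big(\mathbf e+o(1)\big)\quad(x\to\infty),\qquad
\mathbf e=\frac1{\sqrt2}\binom1i,\quad\tilde\omega=\omega-k\Omega_H.
\end{equation}
The functions $V$ and $\Omega_\pm-\Omega_H$ are $O(e^{-\kappa x})$, so the Volterra equation for $f$ shows that (\ref{jost}) is uniform in real $\omega$. Let
\begin{equation}
\nu_\pm=\frac12\pm m,\qquad P=\frac{\omega-k}a,\qquad Q=\frac{\omega+k}b,\qquad\zeta=\frac{1-i(P+Q)}2.
\end{equation}
In appendix A we find that the boundary values $u_0=f_1$ and $w_0=f_2$ of $f$ are
\begin{align}
f_1&=\frac{e^{i\tilde\omega x_0}\,a^{-\nu_+/2}b^{\nu_-/2}\,\Gamma(\nu_+)\Gamma(\zeta)}
{\Gamma\big(\frac{1+\nu_+-iP}2\big)\Gamma\big(\frac{\nu_+-iQ}2\big)}&&(m>-\tfrac12),\label{f1}\\
f_2&=\frac{i\,e^{i\tilde\omega x_0}\,a^{\nu_+/2}b^{-\nu_-/2}\,\Gamma(\nu_-)\Gamma(\zeta)}
{\Gamma\big(\frac{\nu_--iP}2\big)\Gamma\big(\frac{1+\nu_--iQ}2\big)}&&(m<\tfrac12),\label{f2}
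\end{align}
where the real constant $x_0$ depends only on $r_\pm$. The Wronskian $E(\omega)=u_\Phi w_f-w_\Phi u_f$ is independent of $x$. Evaluating it at $x=0$ gives\footnote{For $m\geq1/2$ one has $u_\Phi=O(x^{m+1})$ and $w_f=O(x^{-m})$, so $u_\Phi w_f\to0$. The case $m\leq-1/2$ is symmetric.}
\begin{equation}\label{E}
E=f_1\quad(\lambda=\infty),\qquad E=f_2\quad(\lambda=0),\qquad E=f_2+\lambda f_1\quad(\text{mixed}).
\end{equation}
The zeros of $E$ are the quasinormal frequencies.

For a mode, (\ref{cons}) reads $j'=-2\im\omega\,|\psi|^2$. Hence $f$ has $j(0)=1$ if $\omega$ is real, and $j(0)=2\im\omega\,\|f\|^2>0$ if $\im\omega>0$. The boundary condition requires $j(0)=0$. Therefore
\begin{equation}\label{nozero}
E(\omega)\neq0\qquad\text{for }\im\omega\geq0,
\end{equation}
and there are no growing or stationary ingoing modes. For real $\omega$ the Wronskian of $f$ and $\bar f$ is $-i$, so
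\begin{equation}\label{Phi}
\Phi=i\bar Ef-iE\bar f.
\end{equation}
The ratio of the ingoing to the outgoing amplitude is the reflection amplitude
\begin{equation}\label{S}
S(\omega)=-\overline{E(\bar\omega)}\big/E(\omega).
\end{equation}
It has modulus one at all real frequencies, including the band $\omega(\omega-k\Omega_H)<0$.

Now we pass from modes to arbitrary solutions. For $\im\omega>0$ the kernel of $(H_k-\omega)^{-1}$ is
\begin{equation}\label{green}
-\frac{\Phi(x,\omega)f(x',\omega)^T}{E(\omega)}\quad(x<x'),\qquad
-\frac{f(x,\omega)\Phi(x',\omega)^T}{E(\omega)}\quad(x>x').
\end{equation}
By (\ref{nozero}) it is continuous up to the real axis. By (\ref{Phi}) its imaginary part there is $\Phi(x)\Phi(x')^T/2|E|^2$. Stone's formula then shows that $\tilde\psi(\omega)=\int\Phi(x,\omega)^T\psi(x)\,dx$ diagonalizes $H_k$, and that
\begin{equation}\label{parseval}
\|\psi\|^2=\int|\tilde\psi|^2d\rho,\qquad d\rho=\frac{d\omega}{2\pi|E(\omega)|^2}.
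\end{equation}
This is an explicit form of the absolute continuity proved in \cite{bcdp}. Using (\ref{Phi}) again, the solution with initial value $\psi$ is
\begin{equation}\label{expansion}
\psi(t,x)=\int\frac{d\omega}{2\pi}\,e^{-i\omega t}\big(f\hat R_++\bar f\hat R_-\big),\qquad
\hat R_-=-\frac{i\tilde\psi}{\bar E},\qquad \hat R_+=S\hat R_-.
\end{equation}
Put $R_\pm(v)=(2\pi)^{-1}\int e^{-i\omega v}\hat R_\pm\,d\omega$. By (\ref{jost}), as $x\to\infty$,
\begin{equation}\label{rad}
\psi(t,x)=e^{-ik\Omega_Hx}R_+(t-x)\,\mathbf e+e^{ik\Omega_Hx}R_-(t+x)\,\bar{\mathbf e}+o(1)
\end{equation}
in $L^2(dt)$. Thus $R_+$ and $R_-$ are the values of the field on the future and past horizons. The flux into the black hole at advanced time $v=t-x$ is $|R_+(v)|^2\geq0$, and (\ref{parseval}) gives
\begin{equation}\label{total}
\int|R_+|^2dv=\int|R_-|^2dv=\|\psi\|^2.
\end{equation}
Summing over $k$, we conclude that the black hole never returns charge and eventually absorbs all of it.

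\section{Decay of the Dirac field in the BTZ black hole}

In this section we obtain the rate of absorption. The black hole is non-extremal and $\lambda$ is independent of $k$, so that (\ref{bc}) is a pointwise condition at infinity.

Fix $r_0>r_+$ and $s>0$. Let $X=x(r_0)$, let $\chi$ be the characteristic function of $x\leq X$, and write $\jb k=(1+k^2)^{1/2}$. We study
\begin{equation}
D_s(t)=\sup_k\,\jb k^{-s}\,\|\chi e^{-itH_k}\chi\|.
\end{equation}
This is the smallest number such that, for all initial data supported in $r\geq r_0$, the charge in $r\geq r_0$ at time $t$ is at most $D_s(t)^2\sum_k\jb k^{2s}\|\psi_k(0)\|^2$. We prove two statements.

\medskip\noindent\emph{For the standard boundary conditions,}
\begin{equation}\label{explaw}
\limsup_{t\to\infty}\frac{\ln D_s(t)}t=-\min\{\delta_*,\,as\},
\end{equation}
\emph{where}
\begin{equation}
\delta_*=\begin{cases}\min\{a(\frac32+m),\,b(\frac12+m)\},&\lambda=\infty,\\[2pt]
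\min\{a(\frac12-m),\,b(\frac32-m)\},&\lambda=0.\end{cases}
\end{equation}

\noindent\emph{For $|m|<1/2$ and every mixed boundary condition,}
\begin{equation}\label{loglaw}
\lim_{t\to\infty}\,(\ln t)^{s/p}\,D_s(t)=c_*^{\,s/p},\qquad p=\frac{1-2|m|}{1+2|m|},
\end{equation}
\emph{where, with $\hat\lambda=|\lambda|\,\Gamma(\nu_+)/\Gamma(\nu_-)$,}
\begin{equation}\label{cstar}
c_*=2\pi\times\begin{cases}\hat\lambda^{1/\nu_+}/a,&m>0,\\[2pt]
\min\{\lambda^2/a,\,1/b\}/(1+\lambda^2),&m=0,\\[2pt]
\hat\lambda^{-1/\nu_-}/b,&m<0.\end{cases}
\end{equation}

\medskip\noindent Neither limit depends on $r_0$. Below, $C$ and $c$ are positive constants independent of $k$, $\omega$ and $t$, which may change from line to line.

\subsection{From the reflection amplitude to decay}

Both upper bounds follow from one inequality, which we obtain by the method of Lax and Phillips \cite{lp}. Suppose that $S$ is analytic and $|S|\leq K$ in the strip $-\delta\leq\im\omega\leq0$. Then
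\begin{equation}\label{key}
\|\chi e^{-itH_k}\chi\|\leq Ke^{-\delta(t-2X)}.
\end{equation}

To prove it, take data supported in $x\leq X$. The solution vanishes for $|t|<x-X$. By (\ref{rad}), $R_+$ is supported in $v\geq-X$ and $R_-$ in $v\leq X$. Hence $\hat R_-$ is analytic in the lower half plane. On the line $\im\omega=-\eta$ it is the Fourier transform of $e^{\eta v}R_-$, whose norm is at most $e^{\eta X}\|\psi(0)\|$. So $\hat R_+=S\hat R_-$ is analytic in the strip, with bounded $L^2$ norms on horizontal lines. The Paley--Wiener theorem gives
\begin{equation}\label{pw}
\|e^{\delta v}R_+\|\leq Ke^{\delta X}\|\psi(0)\|.
\end{equation}
Consider next the solution that equals $\chi\psi(t)$ at time $t$. Its value $R_+^\chi$ on the future horizon is supported in $v\geq t-X$. Since (\ref{total}) implies that inner products are preserved,
\begin{equation}
\|\chi\psi(t)\|^2=\langle R_+^\chi,R_+\rangle\leq\|\chi\psi(t)\|\;e^{-\delta(t-X)}\,\|e^{\delta v}R_+\|.
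\end{equation}
Together with (\ref{pw}) this is (\ref{key}).

\subsection{Exponential decay for the standard conditions}

Let $\lambda$ be $0$ or $\infty$. The zeros of $E$ can be read from (\ref{f1}) and (\ref{f2}). They form two towers with $\re\omega=\pm k$, as in \cite{bss}, and the highest zero has $\im\omega=-\delta_*$.

Fix $0<\delta<\delta_*$. Then $S$ is analytic for $-\delta\leq\im\omega\leq0$. On the line $\im\omega=-\eta$, with $0\leq\eta\leq\delta$, we apply (\ref{stirling}) to the six gamma functions in (\ref{S}) that depend on $\omega$. The exponential factors cancel in pairs and leave
\begin{equation}\label{Sbound}
|S|\leq C\,\frac{\jb{P+Q}^{\eta/a+\eta/b}}{\jb P^{\eta/a}\jb Q^{\eta/b}}\leq C\jb k^{\delta/a},
\end{equation}
with $P$ and $Q$ evaluated at $\re\omega$. In the last step we used $a\leq b$ and $\jb{P+Q}\leq2\max\{\jb P,\jb Q\}$. We also used that $\jb P/\jb Q$ and $\jb Q/\jb P$ are at most $C\jb k$, because $bQ-aP=2k$. By (\ref{key}), $D_s(t)\leq Ce^{-\delta t}$ whenever $\delta<\delta_*$ and $\delta\leq as$. This is the upper bound in (\ref{explaw}).

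The exponent cannot exceed $\delta_*$. If $D_s(t)=O(e^{-\delta t})$, then
\begin{equation}
\chi(H_k-\omega)^{-1}\chi=i\int_0^\infty e^{i\omega t}\chi e^{-itH_k}\chi\,dt
\end{equation}
continues analytically to $\im\omega>-\delta$. For $k\neq0$ the parameter $\zeta$ is not real at the highest zero of $E$, so $f$ is regular and non-zero there. Hence (\ref{green}) has a pole at that point, and $\delta\leq\delta_*$.

To see that the exponent cannot exceed $as$, we follow a wave packet that travels along the boundary in the direction of rotation. Put $g_\pm=1-\Omega_\pm$. By (\ref{gid}), $g_-$ is bounded away from zero, $g_+$ is positive, increasing and $O(x^2)$ at $x=0$, and
\begin{equation}\label{gineq}
0\leq g_+'\leq a\sqrt{g_+g_-}.
\end{equation}
Take a non-zero $h\in C_0^\infty(1,2)$. For large positive $k$ choose the initial data
\begin{equation}
u=k^{1/4}h(\sqrt k\,x),\qquad w=\frac{u'+Vu}{kg_-},
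\end{equation}
rescaled to norm one. The second component of $(H_k-k)\psi$ vanishes. The first, $-w'+Vw-kg_+u$, has bounded norm. Since the evolution commutes with $H_k$, we have $\|(H_k-k)\psi(t)\|\leq C$ for all $t$.

For the standard conditions, $\sigma_3=\mathrm{diag}(1,-1)$ preserves the domain of $H_k$. It anticommutes with the off-diagonal part of $H_k$, which is self-adjoint on that domain. So this part does not contribute to $\re\langle\sigma_3\psi,(H_k-k)\psi\rangle$, and at all times
\begin{equation}\label{virial}
k\int\big(g_-|w|^2-g_+|u|^2\big)dx=\re\langle\sigma_3\psi,(H_k-k)\psi\rangle\leq C.
\end{equation}
Let $I(t)=\int g_+|\psi|^2dx$, so that $I(0)\leq C/k$. From (\ref{cons}), (\ref{gineq}) and (\ref{virial}),
\begin{equation}
|\dot I|=\Big|\int g_+'\,j\,dx\Big|\leq2a\,\|\sqrt{g_+}\,u\|\,\|\sqrt{g_-}\,w\|\leq2a\Big(I+\frac Ck\Big).
\end{equation}
Hence $\|(1-\chi)\psi(t)\|^2\leq I(t)/g_+(X)\leq Ce^{2a|t|}/k$. Given $t>0$, choose $k$ within one unit of $C_1e^{at}$, with the constant $C_1$ so large that $\|(1-\chi)\psi(\pm t/2)\|\leq1/4$. Then $\|\chi e^{-itH_k}\chi\,\psi(-t/2)\|\geq1/2$, and so $D_s(t)\geq ce^{-ast}$. This completes the proof of (\ref{explaw}).

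\subsection{Long-lived modes for the mixed conditions}

Now let $|m|<1/2$ and let $\lambda$ be mixed. The map $\psi\mapsto\sigma_3\bar\psi$ sends solutions with $(k,\lambda)$ to solutions with $(-k,-\lambda)$, so we may assume $\lambda>0$. We show that for each large positive $k$ there is a quasinormal frequency very close to the real axis, and we compute its imaginary part.

Define
\begin{equation}\label{F}
F_\nu(\xi)=\frac{\Gamma\big(\frac{1+\nu-i\xi}2\big)}{\Gamma\big(\frac{1-\nu-i\xi}2\big)}.
\end{equation}
Since $\nu_++\nu_-=1$, equations (\ref{f1})--(\ref{E}) give $f_2=-\lambda e^Lf_1$ and
\begin{equation}\label{L}
E=\lambda f_1\,(1-e^{L}),\qquad
L(\omega)=-\frac{i\pi}2+\ln\frac{a^{\nu_+}F_{\nu_+}(P)}{\hat\lambda\,b^{\nu_-}F_{\nu_-}(Q)}.
\end{equation}
We use the branch of $\ln F_\nu$ that is real at $\xi=0$. For real $\omega$, equation (\ref{phase}) gives the exact formula
\begin{equation}\label{imL}
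-\im L=\theta_+(-P)+\theta_-(Q),
\end{equation}
where
\begin{equation}
\theta_\pm(\xi)=\frac{\pi\nu_\pm}2-\arctan\Big(\tan\frac{\pi\nu_\pm}2\,\tanh\frac{\pi\xi}2\Big).
\end{equation}
The function $\theta_\pm$ decreases strictly from $\pi\nu_\pm$ to $0$. Thus $-\pi<\im L<0$ on the real axis. Moreover
\begin{equation}\label{theta}
\theta_\pm(\xi)=(1+o(1))\cos(\pi m)\,e^{-\pi\xi}\qquad(\xi\to+\infty).
\end{equation}

For $k>0$ let $\varpi_k$ be the unique solution in $(-k,k)$ of
\begin{equation}\label{disp}
\Big(\frac{k-\varpi}2\Big)^{\nu_+}=\hat\lambda\,\Big(\frac{k+\varpi}2\Big)^{\nu_-}.
\end{equation}
The two quantities in parentheses add up to $k$. Let $k\to\infty$. If $m>0$, the second is asymptotic to $k$ and the first to $\hat\lambda^{1/\nu_+}k^p$. If $m<0$, the first is asymptotic to $k$ and the second to $\hat\lambda^{-1/\nu_-}k^p$. If $m=0$, their ratio is $\lambda^2$. In all three cases
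\begin{equation}\label{min}
\pi\min\Big\{\frac{k-\varpi}a,\frac{k+\varpi}b\Big\}=(c_*+o(1))\,k^p.
\end{equation}
The same holds if $\hat\lambda$ in (\ref{disp}) is replaced by $\hat\lambda+o(1)$.

On a disc $|\omega-\varpi_k|\leq ck^p$ with $c$ small, (\ref{ratio}) gives
\begin{equation}
L(\omega)=\nu_+\ln\frac{k-\omega}2-\nu_-\ln\frac{k+\omega}2-\ln\hat\lambda+O(k^{-2p}).
\end{equation}
So $L(\varpi_k)=O(k^{-2p})$. By Cauchy's estimate, on the smaller disc $|\omega-\varpi_k|\leq k^{p/2}$ we have uniformly
\begin{equation}
L'(\omega)=-(1+o(1))\Delta_k,\qquad\Delta_k=\frac{\nu_+}{k-\varpi_k}+\frac{\nu_-}{k+\varpi_k},
\end{equation}
and $\Delta_k$ is of order $k^{-p}$. Apply Rouch\'e's theorem to $L$ and $-\Delta_k(\omega-\varpi_k)$ on the circle $|\omega-\varpi_k|=k^{-p/2}$. It gives a zero $\omega_k=\xi_k-i\eta_k=\varpi_k+o(1)$ of $L$, and hence of $E$. Integrating $L'$ from this zero we get, uniformly on the smaller disc,
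\begin{equation}\label{linear}
L(\omega)=-(1+o(1))\,\Delta_k\,(\omega-\omega_k).
\end{equation}
Put $\omega=\xi_k$ and take imaginary parts. With (\ref{imL}) and (\ref{theta}) this yields
\begin{equation}\label{width}
\eta_k=(1+o(1))\,\frac{\cos\pi m}{\Delta_k}\Big(e^{-\pi(k-\varpi_k)/a}+e^{-\pi(k+\varpi_k)/b}\Big).
\end{equation}
By (\ref{min}), $\eta_k=\exp[-(c_*+o(1))k^p]$.

For $m=0$ we have $\varpi_k/k=(1-\lambda^2)/(1+\lambda^2)$. So if $a/b<\lambda^2<1$, all these modes with large $k$ lie in the band $0<\re\omega<k\Omega_H$. This is the band in which scalar modes with Robin conditions can grow \cite{dfh}. The Dirac modes decay, although their lifetimes are exponentially large in $k$.

\subsection{Logarithmic decay for the mixed conditions}

We now prove (\ref{loglaw}). The passage from an exponentially thin strip without resonances to logarithmic decay goes back to Burq \cite{burq}, and a splitting in angular momentum is used for AdS black holes in \cite{hs1,hs2}. To get the exact constant we need two further facts. The width of the strip has the same exponent as (\ref{width}), and a fraction of the charge tending to one can be placed in the long-lived mode.

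\emph{Upper bound.} Let $d_k$ be the smaller of $1$ and $\inf_{\omega\in\mathbb R}|1-e^{-L(\omega)}|$. We claim that for each $\varepsilon\in(0,1)$ there is $c_\varepsilon>0$ such that, for all $k$,
\begin{equation}\label{dk}
d_k\geq c_\varepsilon\exp\big[-(1+\varepsilon)c_*|k|^p\big].
\end{equation}
Otherwise there is a sequence of real pairs $(k,\omega)$ along which
\begin{equation}\label{contra}
|1-e^{-L}|\exp\big[(1+\varepsilon)c_*|k|^p\big]\to0.
\end{equation}
Since $|\im L|<\pi$, it follows that $L\to0$. By (\ref{imL}) this forces $P\to-\infty$ and $Q\to+\infty$, so $k\to+\infty$. Then $\re L\to0$ and (\ref{ratio}) show that $\omega$ satisfies (\ref{disp}) with $\hat\lambda+o(1)$ in place of $\hat\lambda$. By (\ref{imL}), (\ref{theta}) and (\ref{min}), eventually
\begin{equation}
|1-e^{-L}|\geq\tfrac12|\im L|=\exp\big[-(c_*+o(1))k^p\big].
\end{equation}
This contradicts (\ref{contra}) and proves (\ref{dk}).

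Let $\delta_1=\frac a2\min\{\nu_+,\nu_-\}$. By (\ref{digamma}), $L$ is analytic and $|L'|\leq C$ in the strip $|\im\omega|\leq\delta_1$. So there is $c_1\in(0,\delta_1]$ such that, for real $\xi$ and $|\eta|\leq c_1d_k$,
\begin{equation}
|e^{L(\xi+i\eta)}-e^{L(\xi)}|\leq\tfrac12d_k\,|e^{L(\xi)}|\leq\tfrac12|1-e^{L(\xi)}|.
\end{equation}
Hence $1-e^L$ has no zeros for $|\im\omega|\leq c_1d_k$, and in that strip
\begin{equation}
\frac{|1-e^{L(\bar\omega)}|}{|1-e^{L(\omega)}|}\leq3.
\end{equation}
By (\ref{L}), $|S|$ is the product of this ratio and the modulus of the amplitude for $\lambda=\infty$. The latter obeys (\ref{Sbound}) with $\delta=\delta_1<a$. Thus (\ref{key}) gives
\begin{equation}\label{modebound}
\|\chi e^{-itH_k}\chi\|\leq C\jb k\,e^{-c_1d_kt}.
\end{equation}

Set $k_t=[(1-\varepsilon)\ln t/c_*]^{1/p}$. For $|k|\leq k_t$, (\ref{dk}) gives $d_kt\geq c_\varepsilon t^{\varepsilon^2}$, so (\ref{modebound}) decays faster than any power of $t$. For $|k|>k_t$ we use $\|\chi e^{-itH_k}\chi\|\leq1$. Hence $D_s(t)\leq k_t^{-s}$ for large $t$. Letting $\varepsilon\to0$ we obtain $\limsup\,(\ln t)^{s/p}D_s(t)\leq c_*^{s/p}$.

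\emph{Lower bound.} For $z=\xi_k+i\eta$ with $\eta>0$, take as initial data the square integrable function $\psi_z=f(\cdot,z)/E(z)$. For real $\omega$, the Wronskian of $\Phi(\cdot,\omega)$ and $\psi_z$ has derivative $(\omega-z)\Phi^T\psi_z$. It equals $1$ at $x=0$ and $0$ at $x=\infty$. Therefore $\tilde\psi_z(\omega)=1/(z-\omega)$.

We compute $\eta^2\|\psi_z\|^2$ in two ways, from (\ref{parseval}) and from $2\eta\|\psi_z\|^2=j(0)$. With $K_\eta(\omega)=\eta^2/[(\omega-\xi_k)^2+\eta^2]$ we find
\begin{equation}\label{poisson}
\int K_\eta\,d\rho=\eta\,\frac{\im(\bar f_1f_2)}{|E|^2}
=-\eta\im\frac1{\lambda(1-e^{L(z)})}
=\frac{1+o(1)}{\lambda\Delta_k}\,\frac{\eta}{\eta+\eta_k}.
\end{equation}
The last step uses (\ref{linear}) and is uniform for $0<\eta\leq k^{p/4}$, where $L(z)=o(1)$.

Take $\eta'=k\eta_k$ and $\eta''=k^{p/4}$. For both values (\ref{poisson}) equals $(1+o(1))/\lambda\Delta_k$. For large $k$ we have $K_{\eta'}\leq K_{\eta''}$ everywhere. For $|\omega-\xi_k|\geq\eta'$ we also have $K_{\eta'}/K_{\eta''}\leq(\eta'/\eta'')^2+1/2\leq2/3$. Hence
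\begin{equation}\label{conc}
\int_{|\omega-\xi_k|\geq\eta'}K_{\eta''}\,d\rho\leq3\int(K_{\eta''}-K_{\eta'})\,d\rho=o(1)\int K_{\eta''}\,d\rho.
\end{equation}
Let $\psi$ be $\psi_{\xi_k+i\eta''}$ rescaled to norm one. By (\ref{conc}), all but $o(1)$ of its spectral measure lies within $k\eta_k$ of $\xi_k$. So
\begin{equation}
\|e^{-itH_k}\psi-e^{-it\xi_k}\psi\|\leq tk\eta_k+o(1).
\end{equation}

The same state is concentrated near the boundary. Indeed, $n(x)=\int_x^\infty|\psi|^2dx'$ satisfies $2\eta''n=j\leq|\psi|^2=-dn/dx$, so $n(X)\leq e^{-2\eta''X}\to0$. We conclude that
\begin{equation}\label{survive}
\|\chi e^{-itH_k}\chi\|\geq1-tk\eta_k-o(1),
\end{equation}
where $o(1)$ tends to zero as $k\to\infty$ and does not depend on $t$.

Finally let $k$ be the smallest allowed value above $[(1+\varepsilon)\ln t/c_*]^{1/p}$. By (\ref{width}), $tk\eta_k\to0$ as $t\to\infty$. So (\ref{survive}) gives $D_s(t)\geq(1-o(1))k^{-s}$. Letting $\varepsilon\to0$ we obtain $\liminf\,(\ln t)^{s/p}D_s(t)\geq c_*^{s/p}$. This completes the proof of (\ref{loglaw}).

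\section{The Dirac field in the extremal BTZ black hole}

In this section $r_-=r_+>0$. We prove that, for every $m$ and $k$, every self-adjoint realization of $H_k$ has purely absolutely continuous spectrum equal to $\mathbb R$. It follows that there are no bound states, and that the charge of any solution leaves every region $r\geq r_0>r_+$. This settles the case left open in section 5 of \cite{bcdp}.

The Hamiltonian (\ref{H}) and the boundary conditions (\ref{bc}) keep their form. Now
\begin{equation}
N=\frac{r^2-r_+^2}r,\qquad\Omega_+=1,\qquad\Omega_-=\frac{2r_+^2}{r^2}-1.
\end{equation}
We use the following case of Theorem 16.7 of \cite{weidmann}. If the real symmetric potential of a Dirac system on $(0,\infty)$ has bounded variation near $x=\infty$ and tends to zero there, then every self-adjoint realization has purely absolutely continuous spectrum in $\mathbb R\setminus\{0\}$.

The potential of $H_k-k$ is a smooth function of $r$ that vanishes at $r_+$, and $r$ is monotonic in $x$. So the theorem applies. Truncated plane waves at large $x$ show that the spectrum is all of $\mathbb R$. A single point cannot carry singular continuous spectrum, so it only remains to exclude an eigenvalue at $\omega=k$.

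At this frequency the equations decouple, because $\Omega_+=1$. The first row of (\ref{H}) becomes $w'=Vw$. Hence $w$ is a multiple of
\begin{equation}
w_*=\exp\int V\,dx=r^{1/2}(r^2-r_+^2)^{-m/2-1/4}.
\end{equation}
The squared norm of this function is
\begin{equation}
\int w_*^2\,dx=\int_{r_+}^\infty r^3(r^2-r_+^2)^{-m-5/2}\,dr.
\end{equation}
It diverges at the horizon for $m\geq-3/2$ and at infinity for $m\leq-1/2$. So an eigenfunction must have $w=0$. The second row then gives $u'=-Vu$, and $u$ is a multiple of $1/w_*$. But
\begin{equation}
\int w_*^{-2}\,dx=\int_{r_+}^\infty r\,(r^2-r_+^2)^{m-3/2}\,dr
\end{equation}
diverges at the horizon for $m\leq1/2$ and at infinity for $m\geq1/2$. So $u=0$ as well, and $k$ is not an eigenvalue.

The resolvent at $\omega=i$ still has the form (\ref{green}), where $f$ is now the solution that is square integrable at the horizon. Near $x=0$, either both $\Phi$ and $f$ are square integrable, or $\Phi=O(x^{|m|})$ and $f=O(x^{-|m|})$. In both cases $\chi(H_k-i)^{-1}$ is a Hilbert--Schmidt operator. Absolute continuity gives $e^{-itH_k}\to0$ weakly. Therefore $\|\chi e^{-itH_k}\psi\|\to0$, first for $\psi$ in the domain of $H_k$ and then, by density, for all $\psi$. Dominated convergence extends this to the sum over $k$.

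\section{Conclusions}

No axisymmetric reflecting boundary condition makes the classical Dirac field superradiant in the BTZ black hole, which answers the question raised in \cite{ob}. The boundary condition does decide how fast the field is absorbed.

With the standard conditions the decay is exponential. The exponent is the quasinormal gap $\delta_*$ when the data have at least $\delta_*/(r_+-r_-)$ angular derivatives, and it is $(r_+-r_-)s$ for rougher data. With any mixed condition, however close to a standard one, the decay is logarithmic, and (\ref{loglaw}) gives both the power and the constant. The modes responsible have the widths (\ref{width}).

For the extremal black hole we have proved decay and the absence of bound states, but we have not obtained a rate. We have also not treated boundary conditions that break the rotational symmetry, or emission by the quantized field.

\appendix

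\section{The ingoing solution}

Here we derive (\ref{f1}) and (\ref{f2}). The reduction to hypergeometric functions is that of Dasgupta \cite{dasgupta}, also used in \cite{ob}. Up to conventions, the ratio $f_2/f_1$ is the correlator of \cite{il}. We include the calculation because we need the normalization in the frame of (\ref{H}).

Define $y\in(0,1)$ by $r^2=(a+by^2)(b+ay^2)/4y^2$, so that infinity is at $y=0$ and the horizon at $y=1$. Then
\begin{equation}
N=\frac{ab(1-y^4)}{4y^2r},\quad\frac{dx}{dy}=\frac1{yN},\quad
\Omega_+=\frac{b-ay^2}{b+ay^2},\quad\Omega_-=-\frac{a-by^2}{a+by^2}.
\end{equation}
Near infinity $y$ is a smooth function of $x$, with $y\sim\sqrt{ab}\,x/2$. The functions of section 3.2 satisfy
\begin{equation}\label{gid}
g_+=\frac{2ay^2}{b+ay^2},\qquad g_-=\frac{2a}{a+by^2},\qquad
\frac{dg_+}{dx}=a\sqrt{g_+g_-}\;\frac{b^2(1-y^4)}{(b+ay^2)^2}.
\end{equation}

Let $\Lambda^4=(a+by^2)/(b+ay^2)$, so that $y\,\partial_y\ln\Lambda=\Omega/2$. With $u=\Lambda^{-1}y^{1/2}U$ and $w=\Lambda y^{-1/2}W$, the equation $H_k\psi=\omega\psi$ becomes
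\begin{equation}
(y\partial_y+\nu_+)U=\frac{2(Q+y^2P)}{1-y^4}\,W,\qquad
(y\partial_y-\nu_+)W=-\frac{2y^2(P+y^2Q)}{1-y^4}\,U.
\end{equation}
Introduce $T=(1-y^2)/(1+y^2)$, $\sigma=(Q+P)/2=\tilde\omega/\kappa$ and $q=\sigma/T+(Q-P)T/2$. The two fractions above are $q+Q$ and $q-Q$. So $A=U-iW$ and $B=U+iW$ satisfy
\begin{equation}\label{AB}
\begin{aligned}
(1-T^2)\partial_TA+iqA&=(\nu_++iQ)B,\\
(1-T^2)\partial_TB-iqB&=(\nu_+-iQ)A.
\end{aligned}
\end{equation}
Put $Z=T^2$, $\alpha=(\nu_+-iQ)/2$, $\beta=(1+\nu_+-iP)/2$ and
\begin{equation}
(A,B)=C_0\,T^{-i\sigma}(1-Z)^{\nu_+/2}\,\big(G_1(Z),\,T\,G_2(Z)\big).
\end{equation}
Then (\ref{AB}) reads
\begin{equation}
(1-Z)G_1'-\alpha G_1=(\beta-\zeta)G_2,\qquad
Z(1-Z)G_2'+(\zeta-\beta Z)G_2=\alpha G_1.
\end{equation}
Comparing powers of $Z$ shows that a solution is
\begin{equation}
G_1={}_2F_1(\alpha,\beta;\zeta;Z),\qquad G_2=\frac\alpha\zeta\;{}_2F_1(\alpha+1,\beta;\zeta+1;Z).
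\end{equation}
Since $dx/dT=-r/(abT)$, near the horizon $T=e^{-\kappa(x-x_0)}(1+O(T^2))$ for a real constant $x_0$. The choice $C_0=\sqrt2\,e^{i\tilde\omega x_0}$ therefore gives (\ref{jost}). This solution is analytic in $\omega$ except where $\zeta$ is a non-positive integer.

We have $\alpha+\beta-\zeta=\nu_+$. For $\nu_+>0$, the behaviour of ${}_2F_1$ at $Z=1$ (\cite{dlmf}, 15.4.23) shows that $(1-Z)^{\nu_+}G_1$ and $(1-Z)^{\nu_+}G_2$ both tend to $\Gamma(\zeta)\Gamma(\nu_+)/\Gamma(\alpha)\Gamma(\beta)$. Using $U=(A+B)/2$ and $1-Z\sim4y^2$ we obtain (\ref{f1}).

The calculation did not use $a\leq b$. The radial equation is invariant under
\begin{equation}
(u,w,m,k,a,b)\mapsto(w,-u,-m,-k,b,a).
\end{equation}
This map exchanges $P$ with $Q$ and $\nu_+$ with $\nu_-$. It leaves $x$, $x_0$ and $\tilde\omega$ unchanged, and it sends $\mathbf e$ to $i\mathbf e$. Applying it to (\ref{f1}) gives (\ref{f2}).

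\section{Properties of the gamma function}

The following facts come from chapter 5 of \cite{dlmf}. For real $\mu$ and $Y$, Stirling's formula gives
\begin{equation}\label{stirling}
|\Gamma(\mu+iY)|^{\pm1}\leq C\Big(\jb Y^{\mu-1/2}e^{-\pi|Y|/2}\Big)^{\pm1}.
\end{equation}
With the upper sign this is uniform for $\mu$ in compact subsets of $(0,\infty)$. With the lower sign it is uniform for $\mu$ in compact subsets of $\mathbb R$.

Now let $0<\nu<1$. The function (\ref{F}) has zeros and poles only on the half line $\xi\in-i[1-\nu,\infty)$. The asymptotic expansion of a ratio of gamma functions gives
\begin{equation}\label{ratio}
\ln F_\nu(\xi)=\nu\ln\Big(\frac{-i\xi}2\Big)+O(\xi^{-2}),\qquad|\arg(-i\xi)|\leq\frac{3\pi}4.
\end{equation}
There is no term of order $1/\xi$, because $(1+\nu)/2$ and $(1-\nu)/2$ add up to one. For real $\xi$ the reflection formula gives
\begin{equation}\label{phase}
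F_\nu(\xi)=\frac1\pi\Big|\Gamma\Big(\frac{1+\nu+i\xi}2\Big)\Big|^2
\Big(\cos\frac{\pi\nu}2\cosh\frac{\pi\xi}2-i\sin\frac{\pi\nu}2\sinh\frac{\pi\xi}2\Big).
\end{equation}
Finally, the series for the digamma function gives
\begin{equation}\label{digamma}
\frac{F_\nu'(\xi)}{F_\nu(\xi)}=-2i\nu\sum_{n=0}^\infty\frac1{(2n+1-\nu-i\xi)(2n+1+\nu-i\xi)},
\end{equation}
which is bounded for $\im\xi\geq-(1-\nu)/2$.

\end{document}
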